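\documentclass[12pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb,a4wide}
\usepackage[shortlabels]{enumitem}
\setlist{noitemsep,topsep=2pt}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\X}{\mathcal{X}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Mkl}{\mathcal{M}_{k,\ell}}
\newcommand{\C}{\mathcal{C}}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\old}{old}

\title{\bf A short proof that count and cofactor matroids determine highly connected graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Garamv\"olgyi, Jord\'an and Kir\'aly proved that every sufficiently highly connected graph is determined by its count matroid $\Mkl$, and also by the $t$-fold union of its $C_2^1$-cofactor matroid. We give a short proof of these theorems and of the rank and connectivity results behind them. The proof applies one count of cut edges to two covers at the same time. It needs no minimal counterexample and no analysis of circuits or components. It also lowers the connectivity required in the cofactor case from $12t+2$ to $12t+1$, so that every $13$-connected graph is determined by its $C_2^1$-cofactor matroid.
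\end{abstract}

\section{Introduction}

A matroid defined on the edges of a graph retains only part of the information in the graph. How much is retained when the graph is highly connected? Three classical answers are
\begin{itemize}
\item the theorem of Whitney \cite{whitney} that a $3$-connected graph can be recovered from its graphic matroid;
\item the result of Nash-Williams \cite{NW} and Tutte \cite{tutte} that $k$ spanning trees can be packed into every $2k$-edge-connected graph;
\item the theorem of Lov\'asz and Yemini \cite{LY} that a $6$-connected graph remains generically rigid in the plane after the loss of any edge.
\end{itemize}

These statements concern the \emph{count matroid} $\Mkl$ with $(k,\ell)=(1,1)$, $(k,k)$ and $(2,3)$, respectively. (Definitions follow in Section~\ref{sec:prelim}.) Garamv\"olgyi, Jord\'an and Kir\'aly \cite{GJK} extended them to all count matroids. Their main theorem says that, for $1\le\ell\le 2k-1$, every $(2\max\{k,\ell\}+1)$-connected graph is determined by $\Mkl$. The case $(2,3)$ had been settled in \cite{JK}. The central step is that, for $k<\ell$, every $2\ell$-connected graph is $(k,\ell)$-redundant and has a connected count matroid. They obtained parallel results for the $t$-fold union $\C^t$ of the $C_2^1$-cofactor matroid: on $12t$-connected graphs it has full rank and high vertical connectivity, and it determines $(12t+2)$-connected graphs.

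We give short proofs of all of these results (Theorems~\ref{thm:large}, \ref{thm:cof}, \ref{thm:higher}, \ref{thm:countW} and~\ref{thm:cofW}), with $12t+1$ in place of $12t+2$. We also treat the range $\ell\le0$, where the reconstruction statement of \cite{GJK} needs a correction for graphs with few vertices.

The ranks of both matroids are minima over covers of the edges by vertex sets. The proofs in \cite{GJK} follow Lov\'asz and Yemini. They take an extremal counterexample, exclude vertices whose neighbours form a clique, and estimate the contributions of three types of vertices. This is done once for each matroid. For count matroids, connectivity then takes a further argument and a description of the circuits and components. In the $(2,3)$ case, Cheriyan, Durand de Gevigney and Szigeti \cite{CDS} replaced the extremal counterexample by a direct count of the edges leaving each set of the cover. Hasanvand \cite[Section~3]{Has} extended their count to general sparsity functions, and his theorem already contains the redundancy statement for $k<\ell$. Our Lemma~\ref{lem:cut} is this count. We claim nothing new for it, or for redundancy taken alone.

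The simplification comes from three observations about this count. First, it puts no condition on how the sets intersect, so it applies to covers of the two sides of a matroid separation, taken together. This gives connectivity directly, with redundancy as a by-product. Second, the hinge term in the cofactor rank formula can be absorbed by giving each vertex one of three weights, after which the same count works for $\C^t$. Third, the weighted inequality also applies to an unknown graph with the same matroid, where it finds a set with at most five hinges. This saves one unit of connectivity.

For count matroids we use only Menger's theorem and the fact that $\Mkl$ is a matroid. For $\C^t$ we also use the matroid union theorem, Whiteley's vertex addition lemma, and the rank formula of Clinch, Jackson and Tanigawa \cite{CJT}, which serves as the definition here as it does in \cite{GJK}. No result of \cite{GJK} is assumed.

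Later work has aimed at greater generality. Vill\'anyi \cite{Vil} proved the rank statement for $t=1$, and its analogue in every dimension, without a rank formula. Packing versions for generic rigidity matroids appear in \cite{GJKV,BBY}. Garamv\"olgyi \cite{Gar} deduced reconstruction from rank statements for general families of matroids, at the cost of larger connectivity bounds.

Section~\ref{sec:prelim} collects the rank formulas and the counting lemma. Sections~\ref{sec:count} and~\ref{sec:cof} deal with the rank and connectivity of count and cofactor matroids. Section~\ref{sec:app} contains the reconstruction theorems and the application to removable spanning trees.

\section{Preliminaries}\label{sec:prelim}

Graphs are finite and have neither loops nor isolated vertices. Parallel edges are allowed for count matroids, but not for cofactor matroids. Let $G=(V,E)$ be a graph. We write $\partial_G(v)$ for the set of edges at $v$, and $E[X]$ for the set of edges induced by $X\subseteq V$. A $c$-connected graph has more than $c$ vertices.

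A \emph{cover} of $A\subseteq E$ is a pair $(F,\X)$, where $F\subseteq A$ and $\X$ is a family of vertex sets of size at least two, such that every edge of $A-F$ is induced by a member of $\X$. Members may be repeated and may intersect arbitrarily. Their union is denoted by $V(\X)$. Covers $(F_1,\X_1)$ and $(F_2,\X_2)$ of two disjoint edge sets can be \emph{joined} into a cover of their union, by taking $F_1\cup F_2$ and listing the members of both families.

\subsection{Connectivity of matroids}

Let $\M$ be a matroid on $E$ with rank function $r$. An element $f$ is a \emph{bridge} if $r(E-f)<r(E)$. The matroid is \emph{connected} if $|E|\ge2$ and $r(E_1)+r(E_2)>r(E)$ for every partition of $E$ into two nonempty sets. A partition $\{E_1,E_2\}$ is \emph{essential} if both parts have rank less than $r(E)$, and its \emph{order} is $r(E_1)+r(E_2)-r(E)+1$. The matroid is \emph{vertically $j$-connected} if $r(E)\ge j$ and every essential partition has order at least $j$. This is the usual definition: an essential partition of order $j$ is a vertical $j$-separation, and a vertical $j$-separation is essential and has order at most $j$.

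\subsection{Count matroids}

Fix integers $k\ge1$ and $\ell\le2k-1$. A set $I\subseteq E$ is independent in $\Mkl(G)$ if $|I\cap E[X]|\le k|X|-\ell$ whenever $|X|\ge2$. This defines a matroid \cite[Sections 13.4, 13.5]{frank}. The graph is \emph{$(k,\ell)$-rigid} if $r(E)=k|V|-\ell$, and \emph{$(k,\ell)$-redundant} if $r(E-f)=k|V|-\ell$ for every edge $f$. The \emph{value} of a cover is $|F|+\sum_{X\in\X}(k|X|-\ell)$; note that each $k|X|-\ell$ is positive. We include the standard proof of the rank formula.

\begin{lemma}\label{lem:rank}
The rank of $A$ in $\Mkl(G)$ is the least value of a cover of $A$.
\end{lemma}

\begin{proof}
Clearly no cover has value less than $r(A)$. Let $B$ be a basis of $A$, and call a set $X$ of at least two vertices \emph{tight} if it induces $k|X|-\ell$ edges of $B$. If tight sets $X,Y$ have at least two common vertices, then $X\cup Y$ induces at least $(k|X|-\ell)+(k|Y|-\ell)-(k|X\cap Y|-\ell)$ edges of $B$, so it is tight. Hence the maximal tight sets induce disjoint edge sets. By the maximality of $B$ they induce all edges of $A-B$. Together with the remaining edges of $B$ they form a cover of value $|B|$.
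\end{proof}

\subsection{Cofactor matroids}

Call a family $\X$ \emph{admissible} if each member has at least five vertices, any two members have at most two common vertices, and $\X$ has a \emph{shelling}, that is, an ordering in which each member meets the union of the earlier ones in at most four vertices. Subfamilies of admissible families are admissible. A \emph{hinge} is a pair $h$ of vertices lying in $\deg(h)\ge2$ members. Put
\[
\val(\X)=\sum_{X\in\X}(3|X|-6)-\sum_{h\text{ hinge}}(\deg(h)-1).
\]
The $C_2^1$-cofactor matroid $\C(G)$ is described by the following result.

\begin{theorem}{\rm\cite[Theorem 6.1]{CJT}}\label{thm:CJT}
The rank of $A$ in $\C(G)$ is the minimum of $|F|+\val(\X)$ over the covers $(F,\X)$ of $A$ with $\X$ admissible.
\end{theorem}

For $t\ge1$, the independent sets of $\C^t(G)$ are the unions of $t$ independent sets of $\C(G)$. By the matroid union theorem (see \cite{oxley}), its rank function is $r_t(A)=\min_{F\subseteq A}\bigl(|F|+t\,r_1(A-F)\bigr)$. Substitute Theorem~\ref{thm:CJT} and merge the two sets of uncovered edges, which does not increase the sum. This gives
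\begin{equation}\label{eq:rt}
r_t(A)=\min\{|F|+t\val(\X): (F,\X)\text{ is a cover of $A$ with $\X$ admissible}\}.
\end{equation}
Adding a new vertex with at most three edges preserves independence in $\C$ \cite[Lemma 10.1.5]{Wh}. Applied to each of $t$ independent sets, this shows that
\begin{equation}\label{eq:add}
r_t(A)\ge r_t(A-\partial_G(v))+\min\{3t,|A\cap\partial_G(v)|\}.
\end{equation}

\subsection{Covers and cuts}

When dealing with $\C^t$ we put $(k,\ell)=(3t,6t)$. A cover is \emph{optimal} if it attains the minimum in Lemma~\ref{lem:rank} or in \eqref{eq:rt}, as appropriate. Both $\Mkl$ and $\C^t$ have the following properties.
\begin{enumerate}[label=(P\arabic*)]
\item $r(E[X])\le k|X|-\ell$, provided that $|X|\ge2$ for $\Mkl$ and $|X|\ge5$ for $\C^t$.
\item If some end of an edge $f$ meets no edge of $A$, then $r(A+f)=r(A)+1$.
\item If the matroid has no bridges, then $F=\varnothing$ in every optimal cover of $E$.
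\end{enumerate}
For (P1), use the cover $(\varnothing,\{X\})$. Property (P2) follows from the definition of $\Mkl$ and from \eqref{eq:add}. For (P3), note that if $f\in F$, then the cover $(F-f,\X)$ shows that $r(E-f)<r(E)$.

Given a family $\X$, let $p(v)$ be the number of members containing $v$, and call $v$ \emph{shared} if $p(v)\ge2$. For $X\in\X$, let $s(X)$ be the number of shared vertices in $X$, and let $e(X)$ be the number of edges from the unshared vertices of $X$ to $V-X$. The next lemma is the count of \cite{CDS,Has}.

\begin{lemma}\label{lem:cut}
Let $(F,\X)$ be a cover of $E$.
\begin{enumerate}[label=(\alph*)]
\item If all degrees are at least $2k$, then $|F|+k|V(\X)|\ge k|V|+\frac12\sum_{X\in\X}e(X)$.
\item If $G$ is $c$-connected, then every member $X\ne V$ has $s(X)=|X|$ or $s(X)+e(X)\ge c$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Every edge at a vertex outside $V(\X)$ belongs to $F$. So does every edge counted by $e(X)$, since its end in $X$ lies in no other member. Counting the ends of the edges of $F$ gives $2|F|\ge2k|V-V(\X)|+\sum_X e(X)$.

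(b) Suppose that $x\in X$ is unshared. By Menger's theorem there are $c$ internally disjoint paths from $x$ to a vertex outside $X$. Each of them first leaves $X$ either from a shared vertex, which is an inner vertex of the path, or along an edge counted by $e(X)$.
\end{proof}

\section{Count matroids of highly connected graphs}\label{sec:count}

All ranges of $\ell$ are handled by one inequality. A shared vertex has $p(v)\ge1+p(v)/2$, and so $\sum_X|X|\ge|V(\X)|+\frac12\sum_X s(X)$. By Lemma~\ref{lem:cut}(a), if all degrees are at least $2k$, then every cover of $E$ satisfies
\begin{equation}\label{eq:main}
|F|+\sum_{X\in\X}(k|X|-\ell)\ \ge\ k|V|+\frac12\sum_{X\in\X}\bigl(k\,s(X)+e(X)-2\ell\bigr).
\end{equation}
Connectivity of the matroid can be read off from optimal covers.

\begin{lemma}\label{lem:conn}
Let $G$ have at least two edges.
\begin{enumerate}[label=(\alph*)]
\item If $\Mkl(G)$ is connected, then $G$ is $(k,\ell)$-redundant.
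\item Otherwise $E$ has an optimal cover with $V\notin\X$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) There are no bridges, so by (P3) there is an optimal cover $(\varnothing,\X)$ of $E$. Take $X\in\X$ with $E[X]\ne\varnothing$. The other members cover $E-E[X]$, whence $r(E[X])+r(E-E[X])\le r(E)$. Connectivity forces $E[X]=E$, so $X=V$ and $r(E)=k|V|-\ell$. Since there are no bridges, $G$ is redundant.

(b) Split $E$ into nonempty sets with $r(E_1)+r(E_2)=r(E)$, and join optimal covers of the two parts. The result is an optimal cover of $E$. Both ranks are positive, so each is less than $k|V|-\ell$, and neither cover uses $V$.
\end{proof}

\subsection{The \texorpdfstring{}{}$\ell\le k$ cases}

The following theorem contains Theorems 3.1 and 3.3 and Corollaries 3.5 and 3.6 of \cite{GJK}.

\begin{theorem}\label{thm:small}
Let $G$ be a graph with minimum degree $\delta$.
\begin{enumerate}[label=(\alph*)]
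\item Let $\ell\le0$. If $\delta\ge2k$ and $|E|\ge k|V|-\ell$, then $G$ is $(k,\ell)$-rigid. If both inequalities are strict, then $G$ is $(k,\ell)$-redundant, and if moreover $G$ is connected, then so is $\Mkl(G)$.
\item Let $0<\ell\le k$. If $G$ is $2k$-edge-connected, then it is $(k,\ell)$-redundant. If it is also $2$-connected, then $\Mkl(G)$ is connected.
\end{enumerate}
\end{theorem}

\begin{proof}
In case (a), a cover of $E$ with $\X=\varnothing$ has value $|E|$, and any other has value at least $k|V|-\ell$ by \eqref{eq:main}. So $G$ is rigid. If both inequalities are strict, this applies to every $G-f$.

In case (b), suppose that $r(E-f)<k|V|-\ell$. Replacing two intersecting members by their union does not increase the value of a cover. So $E-f$ has an optimal cover with disjoint members, none of which is $V$. Adding $f$ to $F$ gives a cover of $E$ of value at most $k|V|-\ell$ in which every $e(X)$ is at least $2k$. This contradicts \eqref{eq:main}.

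Finally, suppose that the hypotheses for connectivity hold but $\Mkl(G)$ is not connected. The cover from Lemma~\ref{lem:conn}(b) has $F=\varnothing$ by redundancy and (P3). Hence $\X\ne\varnothing$ and every $e(X)$ is zero. By Lemma~\ref{lem:cut}(b), we have $s(X)\ge1$ in case (a) and $s(X)\ge2$ in case (b). In both cases \eqref{eq:main} gives $r(E)>k|V|-\ell$, which is impossible.
\end{proof}

\subsection{The $k<\ell$ case}

We prove Theorems 3.7 and 3.11 of \cite{GJK} together.

\begin{theorem}\label{thm:large}
Let $2\le k<\ell\le2k-1$. If $G$ is $2\ell$-connected, then $\Mkl(G)$ is connected and $G$ is $(k,\ell)$-redundant.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:conn} it is enough to show that every cover of $E$ with $V\notin\X$ has value at least $k|V|$. We may delete parallel copies of edges and assume that $G$ is simple. A member $X$ with at most three vertices then induces at most $k|X|-\ell$ edges, because $1\le2k-\ell$ and $3\le3k-\ell$. We discard such members and put their edges into $F$, which does not increase the value. Now Lemma~\ref{lem:cut}(b) shows that each member has $s(X)\ge4$ or $s(X)+e(X)\ge2\ell$. Either way $k\,s(X)+e(X)\ge2\ell$, and \eqref{eq:main} completes the proof.
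\end{proof}

\section{Cofactor matroids of highly connected graphs}\label{sec:cof}

In this section we show that high connectivity of $G$ makes $\C^t(G)$ vertically $(6t+1)$-connected, and that this property alone forces full rank. Both statements follow from the next lemma. Given a family $\X$, assign to each $v\in V(\X)$ the weight
\[
\beta(v)=\begin{cases}0&\text{if }p(v)=1,\\ 5/4&\text{if }p(v)=2,\\ 3/2&\text{if }p(v)\ge3,\end{cases}
\]
and put $\beta(X)=\sum_{v\in X}\beta(v)$. The way the proof bounds the hinges at a vertex comes from \cite[Theorem 7.2]{CJT} and is also used in \cite{GJK}.

\begin{lemma}\label{lem:hinge}
Let $\X$ consist of the members of two admissible families $\X_1$ and $\X_2$, either of which may be empty. Then
\[
\val(\X_1)+\val(\X_2)\ge3|V(\X)|+\sum_{X\in\X}(\beta(X)-6).
\]
\end{lemma}

\begin{proof}
List a shelling of $\X_1$ followed by a shelling of $\X_2$. Call a pair of vertices of $X\in\X_i$ \emph{old} in $X$ if it lies in an earlier member of $\X_i$, and let $\old(X)$ be the number of such pairs. A hinge $h$ of $\X_i$ is old in exactly $\deg(h)-1$ of its members. So the left-hand side equals $\sum_X(3|X|-\old(X))-6|\X|$.

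Suppose that $X$ is the $j$th set of the list that contains $v$. Then $v$ is in at most $j-1$ old pairs of $X$, since each earlier member accounts for at most one. It is also in at most three, since the old pairs of $X$ span at most four vertices. Charge half of each old pair to each of its ends. A vertex with $p(v)=p\ge1$ then contributes at least
\[
3p-\frac12\sum_{j=1}^{p}\min\{j-1,3\}
\]
to $\sum_X(3|X|-\old(X))$. This number is $3$ for $p=1$, $11/2$ for $p=2$, and $3+3p/2$ for $p\ge3$. In each case it equals $3+p\beta(v)$. Summing over $V(\X)$ proves the lemma.
\end{proof}

\begin{theorem}\label{thm:cof}
If $G$ is $12t$-connected, then $r_t(E)=3t|V|-6t$ and $\C^t(G)$ is vertically $(6t+1)$-connected.
\end{theorem}

\begin{proof}
Suppose that $E$ is the disjoint union of sets $E_1,E_2$, each of rank less than $3t|V|-6t$. Join optimal covers of $E_1$ and $E_2$ into a cover $(F,\X)$. An admissible family containing $V$ equals $\{V\}$, so the rank assumption gives $V\notin\X$. By Lemmas~\ref{lem:hinge} and~\ref{lem:cut}(a),
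\[
r_t(E_1)+r_t(E_2)\ge3t|V|+\sum_{X\in\X}\Bigl(\frac{5t}{4}\,s(X)+\frac12\,e(X)-6t\Bigr).
\]
By Lemma~\ref{lem:cut}(b), each member has $s(X)\ge5$ or $s(X)+e(X)\ge12t$, so every summand is nonnegative. Thus $r_t(E_1)+r_t(E_2)\ge3t|V|$.

If $r_t(E)$ were less than $3t|V|-6t$, the choice $E_2=\varnothing$ would contradict this. So $r_t(E)=3t|V|-6t>6t$, and the inequality says that every essential partition has order at least $6t+1$.
\end{proof}

Next we prove the counterpart of Lemma~\ref{lem:conn}(a). It appears in \cite[Theorem 4.7]{GJK} with $6t+2$ in place of $6t+1$.

\begin{theorem}\label{thm:rigid}
If $\C^t(G)$ is vertically $(6t+1)$-connected, then $r_t(E)=3t|V|-6t$.
\end{theorem}

\begin{proof}
A bridge would give an essential partition of order one. So by (P3) there is an optimal cover $(\varnothing,\X)$ of $E$, and $V(\X)=V$. We have $\val(\X)<3|V|$ by (P1), and hence Lemma~\ref{lem:hinge} gives a member $X$ with $\beta(X)<6$.

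This set has at most four shared vertices, and we claim that it contains at most five hinges. Otherwise all six pairs of four shared vertices are hinges. Different hinges in $X$ lie in different members other than $X$, so each of the four vertices has $p(v)\ge3$. This gives $\beta(X)=6$, a contradiction.

If $X=V$, then $\X=\{V\}$ and we are done. Otherwise put $E_1=E[X]$ and $E_2=E-E_1$. Then
\[
r_t(E_1)\le t(3|X|-6),\qquad r_t(E_2)\le t\val(\X-\{X\})\le r_t(E)-t(3|X|-6)+5t.
\]
Here $r_t(E_1)<r_t(E)$ by (P2), and $r_t(E_2)<r_t(E)$ because $|X|\ge5$. So $\{E_1,E_2\}$ is an essential partition of order at most $5t+1$, contrary to the hypothesis.
\end{proof}

The last result of this section is not needed for reconstruction. It follows from Theorem~\ref{thm:cof} by the induction of \cite[Lemma 4.5]{GJK}, which we include for completeness.

\begin{theorem}\label{thm:higher}
If $G$ is $c$-connected and $c\ge12t$, then $\C^t(G)$ is vertically $(c-6t+1)$-connected.
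\end{theorem}

\begin{proof}
Put $n=|V|$. Since $r_t(E)=3tn-6t\ge c-6t+1$, we have to show that every essential partition has $r_t(E_1)+r_t(E_2)\ge3tn+c-12t$. This holds for $c=12t$, so let $c>12t$. Choose a vertex $v$ incident with $d_1\ge1$ edges of $E_1$ and $d_2\ge1$ edges of $E_2$, and put $E_i'=E_i-\partial_G(v)$.

If $\{E_1',E_2'\}$ is essential for $G-v$, then $r_t(E_1')+r_t(E_2')\ge3t(n-1)+c-1-12t$ by induction. By \eqref{eq:add}, restoring $v$ adds at least $3t+1$ to this sum, as required. Otherwise we may assume that $r_t(E_1')=3t(n-1)-6t$. Then \eqref{eq:add} gives $d_1<3t$ and $r_t(E_1)\ge3tn-9t+d_1$, while $r_t(E_2)\ge d_2$ by (P2). Since $d_1+d_2\ge c$, we are done.
\end{proof}

\section{Applications}\label{sec:app}

We now deduce the reconstruction theorems, and then a packing theorem.

\subsection{Recovering graphs from their matroids}

Let $\M$ be $\Mkl$ or $\C^t$. We say that \emph{$\M$ determines $G$} if, for every graph $H$, every isomorphism $\psi\colon\M(G)\to\M(H)$ is induced by a graph isomorphism. This means that there is a bijection $\varphi\colon V(G)\to V(H)$ such that $\psi$ takes each edge with ends $u,v$ to an edge with ends $\varphi(u),\varphi(v)$.

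Call a graph \emph{solid} if its matroid is connected (when $\M=\Mkl$) or vertically $(6t+1)$-connected (when $\M=\C^t$). This property depends only on the matroid. By Lemma~\ref{lem:conn}(a) and Theorem~\ref{thm:rigid}, a solid graph on $n$ vertices has rank $kn-\ell$. The final step is Edmonds' argument for Whitney's theorem (see \cite{oxley}), as in \cite{JK,GJK}.

\begin{lemma}\label{lem:star}
Let $G$ be $2$-connected. If $G$ and all the graphs $G-v$ are solid, then $\M$ determines $G$.
\end{lemma}

\begin{proof}
Identify the edges of $G$ and $H$ by means of $\psi$, and put $n=|V|$. The graph $H$ is solid and has rank $kn-\ell$, so it has $n$ vertices. For $v\in V$ let $A=E-\partial_G(v)$. The subgraph of $H$ formed by $A$ is solid and has rank $k(n-1)-\ell$, so it misses exactly one vertex $\varphi(v)$ of $H$. In each of $G$ and $H$, by (P1) and (P2), an edge raises the rank of $A$ exactly when it is incident with the vertex that $A$ misses. Hence $\partial_H(\varphi(v))=\partial_G(v)$. Distinct vertices of $G$ have distinct sets of incident edges, so $\varphi$ is a bijection, and it induces $\psi$.
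\end{proof}

\begin{theorem}\label{thm:countW}
Let $k\ge1$ and $\ell\le2k-1$. Then $\Mkl$ determines $G$ in each of the following cases:
\begin{enumerate}[label=(\alph*)]
\item $\ell\le0$, $G$ is $(2k+2)$-connected, and each $G-v$ has more than $k(|V|-1)-\ell$ edges;
\item $0<\ell\le k$ and $G$ is $(2k+1)$-connected;
\item $k<\ell$ and $G$ is $(2\ell+1)$-connected.
\end{enumerate}
\end{theorem}

\begin{proof}
Theorem~\ref{thm:small} or~\ref{thm:large} shows that $G$ and all $G-v$ are solid. Apply Lemma~\ref{lem:star}.
\end{proof}

Parts (b) and (c) are as in \cite[Corollary 5.3]{GJK}. For $\ell\le0$ the hypothesis there is that $G$ is $(c+1)$-connected, where $c=\lceil2k+(2-2\ell)/|V|\rceil$. Each $G-v$ then has at least $c(|V|-1)/2$ edges, so (a) applies whenever $|V|\ge2-2\ell$. It applies for all $|V|$ if the denominator in $c$ is changed to $|V|-1$. Some change is necessary. For $(k,\ell)=(1,-5)$ the $5$-connected graph $K_6$ has $c=4$, but $\M_{1,-5}(K_6)$ is uniform of rank $11$, so all $15!$ permutations of its edges are matroid automorphisms.

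\begin{theorem}\label{thm:cofW}
The matroid $\C^t$ determines every $(12t+1)$-connected graph.
\end{theorem}

\begin{proof}
Combine Theorem~\ref{thm:cof} with Lemma~\ref{lem:star}.
\end{proof}

The corresponding statement with a hypothesis on the matroid, \cite[Theorem 5.8]{GJK}, improves as well.

\begin{corollary}
If $\C(G)$ is vertically $32$-connected, then $\C$ determines $G$.
\end{corollary}

\begin{proof}
Theorem~\ref{thm:rigid} gives $r_1(E)=3|V|-6\ge32$. If $|V|=13$, then $\partial_G(v)$ and its complement form an essential partition of order at most $10$. So $|V|\ge14$. If $G$ is not $13$-connected, then $E=E[X]\cup E[Y]$ for proper subsets $X,Y$ of $V$ with $|X\cap Y|=12$. By (P1), the partition $\{E[X],E-E[X]\}$ is essential and has order at most $31$. Hence $G$ is $13$-connected, and Theorem~\ref{thm:cofW} applies.
\end{proof}

\subsection{Removable spanning trees}

Finally, Theorem~\ref{thm:cof} yields the case of Kriesell's conjecture obtained in \cite[Theorem 5.11]{GJK}. For stronger results, see \cite{GJKV,BBY}.

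\begin{theorem}
A $12t$-connected graph has $t$ edge-disjoint $3$-connected spanning subgraphs. In particular, a $24$-connected graph has a spanning tree whose edges can be deleted without destroying $3$-connectivity.
\end{theorem}

\begin{proof}
We may assume that $G$ is simple. By Theorem~\ref{thm:cof} there are $t$ disjoint edge sets $A$ with $r_1(A)=3|V|-6$. Suppose that one of them does not form a $3$-connected spanning subgraph. Then $A\subseteq E[X]\cup E[Y]$, where $X\cup Y=V$, $|X\cap Y|=2$, $|X|\ge3$ and $|Y|\ge5$. If $|X|\ge5$, use the cover $(\varnothing,\{X,Y\})$. Otherwise use $(F,\{Y\})$, where $F=A-E[Y]$ has at most $\binom{|X|}{2}-1=3|X|-7$ edges. In both cases Theorem~\ref{thm:CJT} gives $r_1(A)\le3|V|-7$, a contradiction. For the last assertion, take $t=2$ and choose the tree inside one of the two subgraphs.
\end{proof}

\end{document}
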